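\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MS}{\mathcal{M}_S}
\newcommand{\hn}{\Vert h\Vert_{L^1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}

\title{Short Proofs of the Process-Level Large Deviation Principle\\
and the Central Limit Theorem for Nonlinear Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu's thesis \emph{Nonlinear Hawkes Processes} has two principal results, a process-level (level-3) large deviation principle and a functional central limit theorem. We give short proofs of both, with the same conclusions and slightly weaker hypotheses. The large deviation proof needs no superexponential estimates, no ergodic decomposition and no earlier large deviation theorem. The central limit theorem is reduced by positive association to a one-step recursion for a standard deviation.
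\end{abstract}

\section{Introduction and Main Results}

\subsection{Introduction}

Let $\Omega$ be the space of locally finite subsets $\omega$ of $\R$, with the vague topology and the shifts $\theta_s\omega=\omega-s$. Write $N$ for the counting measure of $\omega$, and $N_t=N(0,t]$. Given an exciting function $h\ge0$ and a rate function $\lambda(\cdot)$, a nonlinear Hawkes process is a simple point process whose intensity at time $s$ is
\begin{equation}\label{dynamics}
\lambda(Z_s),\qquad Z_s(\omega):=\sum_{\tau\in\omega,\ \tau<s}h(s-\tau).
\end{equation}
The linear model is due to Hawkes \cite{Hawkes}. Its large deviations were obtained by Bordenave and Torrisi \cite{BT}, and its functional central limit theorem by Bacry et al.\ \cite{Bacry}. Br\'emaud and Massouli\'e \cite{BM} developed the stability theory of the nonlinear model. Zhu proved the functional central limit theorem \cite[Chapter 2]{Thesis}, \cite{ZhuCLT} and the process-level large deviation principle \cite[Chapter 3]{Thesis}, \cite{ZhuLDP}.

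To our knowledge, Zhu's is the only proof of this large deviation principle. Wang and Zhu \cite{WZ} use the result as an input for moderate deviations, and Cheng and Wang \cite{CW2} prove a discrete-time analogue for bounded rates. The proof in \cite{Thesis} follows Donsker and Varadhan \cite{DV} and takes eighteen lemmas. Most of the work goes into superexponential estimates, the effect of periodizing the path, and the passage from ergodic to stationary measures.

We keep two of Zhu's ideas: testing with exponential martingales, and restricting to well-behaved pasts. Three changes remove most of the remaining work.
\begin{itemize}
\item The cost of periodizing is bounded \emph{pathwise} by $\eta N_t$ plus a constant, with $\eta$ arbitrarily small. It is absorbed into the test functional.
\item One family of test functions, which detect points with a close predecessor, gives all the compactness. Every \emph{closed} set then has a finite cover to which Chebyshev's inequality applies.
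\item The lower bound tilts to independent blocks, a device familiar from Gibbs fields \cite{FO,GZ}. It treats all stationary measures at once.
\end{itemize}

The known proofs of the central limit theorem use coupling estimates and martingale approximation. This includes the recent proof of Cheng and Wang \cite{CW1}, which covers multivariate processes with signed integrable kernels and so contains the convergence in Theorem \ref{CLT} below. In Zhu's monotone setting we need neither step. We use the association of the process, which is due to Kwieci\'nski and Szekli \cite{KS} and was used for linear processes by Gao and Zhu \cite{GaoZhu}, together with a covariance comparison of the kind introduced by Newman \cite{Newman}.

\subsection{Main Results}

\begin{assumption}\label{A1}
\leavevmode
\begin{itemize}
\item $h:[0,\infty)\to[0,\infty)$ is nonincreasing and integrable.
\item $\lambda(\cdot)$ is $\alpha$-Lipschitz, $\lambda(\cdot)\ge c>0$, and $\lambda(z)/z\to0$ as $z\to\infty$.
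\end{itemize}
\end{assumption}

No smallness of $\alpha\hn$ is required. Zhu assumes in addition that $h$ is positive and continuous and that $\lambda(\cdot)$ is increasing. The bound $\lambda(\cdot)\ge c>0$ is used in his proof as well; if $\lambda(0)=0$, the process with empty history has no points.

For a past $w\subset(-\infty,0]$ put
\[
y_w(s):=\sum_{\tau\in w}h(s-\tau),\qquad s\ge0,
\]
which is nonincreasing in $s$. If $y_w(0)<\infty$, let $P^w$ be the law of the process that has past $w$ and follows \eqref{dynamics} on $(0,\infty)$. It is dominated by a linear birth process, so it does not explode and its counts have finite means. Let $P=P^{\emptyset}$.

Let $\MS$ be the set of stationary laws $Q$ on $\Omega$ with $m(Q):=\E^Q[N_1]<\infty$. It carries the weak topology strengthened by convergence of $m$, which is separable and metrizable. Let $Q^w$ be the conditional law under $Q$ given $w=\omega\cap(-\infty,0]$. A subscript $L$ on $P^w$ or $Q^w$ denotes restriction to $(0,L]$, and $D(\cdot\Vert\cdot)$ is relative entropy. Define
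\[
H(Q):=\E^Q\big[D(Q^w_1\Vert P^w_1)\big].
\]
Finally, let $\omega_t$ be the $t$-periodic extension of $\omega\cap(0,t]$, and let
\[
R_t:=\frac1t\int_0^t\delta_{\theta_s\omega_t}\,ds\in\MS .
\]

\begin{theorem}\label{LDP}
Under Assumption \ref{A1}, $H$ has compact level sets, and for all open $G\subset\MS$ and closed $C\subset\MS$,
\[
\liminf_{t\to\infty}\frac1t\log P(R_t\in G)\ge-\inf_G H,\qquad
\limsup_{t\to\infty}\frac1t\log P(R_t\in C)\le-\inf_C H.
\]
\end{theorem}

Since $m(R_t)=N_t/t$ exactly, the contraction principle gives the level-1 result.

\begin{corollary}
Under Assumption \ref{A1}, $P(N_t/t\in\cdot)$ satisfies the large deviation principle with rate function $I(x)=\inf\{H(Q):m(Q)=x\}$.
\end{corollary}

\begin{assumption}\label{A2}
\leavevmode
\begin{itemize}
\item $h:[0,\infty)\to[0,\infty)$ is integrable.
\item $\lambda(\cdot)$ is positive, nondecreasing and $\alpha$-Lipschitz, and $\rho:=\alpha\hn<1$.
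\end{itemize}
\end{assumption}

Under Assumption \ref{A2}, the dynamics \eqref{dynamics} have a unique stationary law with finite mean intensity \cite[Theorem 1]{BM}. Call this intensity $\mu$. Zhu assumes in addition that $h$ is decreasing and that $\int_0^\infty th(t)\,dt<\infty$.

\begin{theorem}\label{CLT}
Under Assumption \ref{A2}, let $N$ be the stationary process and let $X_j=N(j-1,j]$. Then $\sigma^2:=\Var X_1+2\sum_{j\ge2}\Cov(X_1,X_j)$ satisfies
\[
0<\mu\le\sigma^2\le\frac{\mu}{(1-\rho)^2},
\]
and as $t\to\infty$, $\big((N_{ut}-\mu ut)/\sqrt t\big)_{0\le u\le1}$ converges weakly in $D[0,1]$ to $\sigma B$, where $B$ is a standard Brownian motion.
\end{theorem}

These bounds on $\sigma^2$ also follow from the variance formula of \cite{WZ}, under the stronger hypotheses made there.

Theorem \ref{LDP} is proved in Sections \ref{lower} and \ref{upper}, and Theorem \ref{CLT} in Section \ref{clt}. No result of \cite{Thesis} is used.

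\subsection{Standard Facts}

The proof of Theorem \ref{LDP} relies on the following textbook facts.

\medskip\noindent
\textbf{(F1) Likelihoods} \cite{Jacod,DVJ}. Suppose that a simple point process on $(0,L]$ with finite mean count has predictable intensity $a_s$ for its own history. Then its law has density $\exp\{\int_0^L\log a_s\,dN_s-\int_0^L(a_s-1)\,ds\}$ with respect to the unit Poisson law. For bounded predictable $\varphi$,
\begin{equation}\label{supermart}
\E\exp\Big\{\int_0^L\varphi_s\,dN_s-\int_0^L(e^{\varphi_s}-1)a_s\,ds\Big\}\le1 .
\end{equation}

\noindent
\textbf{(F2) Relative entropy} \cite{DE}. $D$ is convex and obeys the chain rule. For probability measures $\nu,\pi$, a $\nu$-integrable $X$ and an event $A$,
\begin{equation}\label{entropy}
\E^\nu X\le D(\nu\Vert\pi)+\log\E^\pi e^X,\qquad
\nu(A)\log\frac1{\pi(A)}\le D(\nu\Vert\pi)+\log2 .
\end{equation}

\noindent
\textbf{(F3) Campbell's formula} \cite{BB}. For $Q\in\MS$, the Palm measure $\widehat Q(f):=\E^Q\sum_{\tau\in\omega\cap(0,1]}f(\theta_\tau\omega)$ has total mass $m(Q)$. For measurable $\phi\ge0$,
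\[
\E^Q\sum_{\tau\in\omega}\phi(\tau,\theta_\tau\omega)=\int_\R\widehat Q(\phi(s,\cdot))\,ds .
\]
In particular $\E^QZ_0=m(Q)\hn$ and $\E^Qy_w(s)=m(Q)\bar h(s)$, where $\bar h(s):=\int_s^\infty h$.

\medskip\noindent
\textbf{(F4) Weak convergence} \cite{DVJ}. Let $\overline\Omega\supset\Omega$ be the Polish space of locally finite counting measures, in which multiple points are allowed. Stationary laws with bounded intensities are relatively compact on $\overline\Omega$. Weak convergence is determined by a countable family of bounded continuous functions, each depending only on a bounded interval.

\section{Lower Bound}\label{lower}

Let $G$ be open, and fix $Q\in G$ with $H(Q)<\infty$. Write $m=m(Q)$. We build a process from independent blocks whose empirical measure converges to a point near $Q$, and whose entropy per unit time is asymptotically at most $H(Q)$.

\medskip\noindent
\emph{The blocks.} For an integer $k$, let $L=k^3$, $\delta_k=\bar h(k)^{1/2}$, and
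\[
A_k:=\{w:\ y_w(0)\le k,\ y_w(k)\le\delta_k\}.
\]
By Markov's inequality, $p_k:=Q(A_k)\ge1-m\hn/k-m\delta_k\to1$. We take $k$ large enough that $p_k>0$. Since $y_w$ is nonincreasing,
\[
y_w\le g_k:=k1_{[0,k]}+\delta_k\quad\text{for }w\in A_k,
\qquad\text{and}\qquad \frac1L\int_0^Lg_k\,ds=\frac1k+\delta_k .
\]
Let $\nu_k$ be the law of $\omega\cap(0,L]$ under $Q(\cdot\mid A_k)$. Its mean measure is at most $(m/p_k)\,ds$. Let $\widetilde P_k$ be the law obtained by placing independent $\nu_k$-blocks on $(0,L],(L,2L],\dots$

\medskip\noindent
\emph{The entropy.} By the chain rule and stationarity, $\E^QD(Q^w_L\Vert P^w_L)=LH(Q)$. The function $\log\lambda(\cdot)$ is $(\alpha/c)$-Lipschitz, so (F1) gives, for any two pasts $w$ and $v$,
\[
\Big|\log\frac{dP^w_L}{dP^v_L}\Big|\le\frac\alpha c\int_0^L\big(y_w(s)+y_v(s)\big)\,(dN_s+c\,ds).
\]
The law $\nu_k$ is the average of $Q^w_L$ over $w\in A_k$. Hence for each fixed $v$, by convexity,
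\begin{align*}
D(\nu_k\Vert P^v_L)
&\le\E^Q\Big[D(Q^w_L\Vert P^w_L)+\E^{Q^w}\log\frac{dP^w_L}{dP^v_L}\ \Big|\ A_k\Big]\\
&\le\frac{LH(Q)}{p_k}+\frac\alpha c\Big(\frac m{p_k}+c\Big)\int_0^L(g_k+y_v)\,ds .
\end{align*}
Under $\widetilde P_k$, the past $v$ seen from the start of any block satisfies $\E y_v(s)\le(m/p_k)\bar h(s)$. By the chain rule, the entropy of $\widetilde P_k$ relative to $P$ on $(0,nL]$ is therefore at most $nLH_k$, where
\[
H_k:=\frac{H(Q)}{p_k}+\frac\alpha c\Big(\frac m{p_k}+c\Big)\Big(\frac1k+\delta_k+\frac m{p_kL}\int_0^L\bar h\,ds\Big).
\]
Since $\bar h(s)\to0$, we have $H_k\to H(Q)$ as $k\to\infty$.

\medskip\noindent
\emph{The empirical measure.} Let $Q_k\in\MS$ be the law of a two-sided sequence of independent $\nu_k$-blocks, shifted by an independent uniform variable on $[0,L]$. Let $\Phi$ be bounded and depend only on $[-M,M]$. Then $R_t(\Phi)$ differs from $t^{-1}\int_0^t\Phi(\theta_s\omega)\,ds$ by $O(1/t)$. The law of large numbers for the blocks gives $R_t(\Phi)\to Q_k(\Phi)$ and $N_t/t\to m(Q_k)$, $\widetilde P_k$-almost surely. By (F4), $R_t\to Q_k$ in $\MS$ almost surely.

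Moreover $Q_k\to Q$. Indeed, the window $[-M,M]$ meets a block boundary with probability at most $2M/L$, so
\[
|Q_k(\Phi)-Q(\Phi)|\le2\Vert\Phi\Vert_\infty\,(2M/L+1-p_k)\to0 .
\]
Also $p_k\,m(Q_k)=\E^Q[N_L/L;A_k]\to m$, because the averages $N_L/L$ are uniformly integrable under $Q$.

\medskip\noindent
\emph{Conclusion.} For large $k$ we have $Q_k\in G$, and so $\widetilde P_k(R_t\in G)\to1$. The second inequality in \eqref{entropy}, applied on $(0,\lceil t/L\rceil L]$, yields
\[
\liminf_{t\to\infty}\frac1t\log P(R_t\in G)\ge-H_k .
\]
Letting $k\to\infty$ and optimizing over $Q$ proves the lower bound. \qed

\section{Upper Bound}\label{upper}

Sublinearity of the rate function enters through the bound
\begin{equation}\label{sublinear}
\lambda(z)\le K_\epsilon+\epsilon z,\qquad z\ge0,
\end{equation}
which holds for every $\epsilon>0$ with a suitable constant $K_\epsilon$.

A \emph{test function} is a bounded measurable function $f$ of $\omega\cap[-M,0)$, for some finite $M$. The process $s\mapsto f(\theta_s\omega)$ is then predictable. Let $\mathcal T_c$ consist of the test functions $F(\int g_1\,dN,\dots,\int g_n\,dN)$ with $F\in C_b(\R^n)$ and $g_i\in C_c(-\infty,0)$. For a test function $f$ and $\eta>0$, define
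\[
\Lambda_f(Q):=\widehat Q(f)-\E^Q\big[(e^f-1)\lambda(Z_0)\big],\qquad
\Psi_{f,\eta}:=\Lambda_f-\eta\,m .
\]

Our first lemma says that $H(Q)$ is the entropy of the Palm measure relative to $\lambda(Z_0)Q$ on the strict past. The step from the Palm measure to an intensity is Papangelou's theorem (see \cite{BB}), whose short proof is included.

\begin{lemma}\label{variational}
(i) $\Lambda_f\le H$ for every test function $f$, and $H=\sup_{f\in\mathcal T_c}\Lambda_f$.

(ii) $\Lambda_f$ is continuous on $\MS$ for every $f\in\mathcal T_c$.
\end{lemma}

\begin{proof}
(i) Let $X=\int_0^1f(\theta_s\omega)\,dN_s-\int_0^1(e^{f(\theta_s\omega)}-1)\lambda(Z_s)\,ds$. By \eqref{supermart} and \eqref{entropy}, $\E^{Q^w}X\le D(Q^w_1\Vert P^w_1)$. Averaging over $w$ gives $\Lambda_f(Q)\le H(Q)$.

Conversely, suppose that $S:=\sup_{f\in\mathcal T_c}\Lambda_f(Q)<\infty$. Regard $\widehat Q$ and $\kappa:=\lambda(Z_0)Q$ as finite measures on the $\sigma$-algebra $\mathcal G$ generated by $\omega\cap(-\infty,0)$. The algebra $\mathcal T_c$ generates $\mathcal G$ and is closed under truncation. So every bounded $\mathcal G$-measurable $f$ is a limit in $L^1(\widehat Q+\kappa)$ of a uniformly bounded sequence in $\mathcal T_c$, and therefore satisfies
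\[
\int f\,d\widehat Q-\int(e^f-1)\,d\kappa\le S .
\]
Taking $f=n1_A$ with $\kappa(A)=0$ and $n\to\infty$ shows that $\widehat Q=r\kappa$ for some $\mathcal G$-measurable $r\ge0$. Now take for $f$ the truncation of $\log r$ to $[-n,n]$. Then $rf-e^f+1$ is nonnegative and increases with $n$, so
\begin{equation}\label{rlogr}
\int(r\log r-r+1)\,d\kappa\le S .
\end{equation}
If $A$ depends only on $(-\infty,u]$, then $1_A\circ\theta_{-s}$ is $\mathcal G$-measurable for $s>u$. By (F3) and stationarity, for $v>u$,
\[
\E^Q\big[1_AN(u,v]\big]=\int_u^v\widehat Q(1_A\circ\theta_{-s})\,ds
=\E^Q\Big[1_A\int_u^vr(\theta_s\omega)\lambda(Z_s)\,ds\Big].
\]
Thus $r(\theta_s\omega)\lambda(Z_s)$ is the intensity under $Q$, and hence under $Q^w$ for almost every $w$. By (F1),
\[
\log\frac{dQ^w_1}{dP^w_1}=\int_0^1\log r(\theta_s\omega)\,dN_s-\int_0^1\big(r(\theta_s\omega)-1\big)\lambda(Z_s)\,ds .
\]
The $Q$-expectation of the left side is $H(Q)$, and that of the right side is the integral in \eqref{rlogr}. So $H(Q)\le S$.

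(ii) Let $Q_n\to Q$. Then $N_1$ converges in law and in mean, so it is uniformly integrable under the $Q_n$. Hence $\E^{Q_n}\Phi\to\E^Q\Phi$ for every continuous $\Phi$ bounded by a multiple of $1+N[-M,M]$. This applies to $\Phi=\sum_\tau\phi(\tau)f(\theta_\tau\omega)$ with $\phi\in C_c(\R)$ and $\int\phi=1$, whose $Q$-mean is $\widehat Q(f)$. It also applies to $\Phi=(e^f-1)\lambda(\sum_{\tau<0}g(-\tau))$ with $0\le g\in C_c(0,\infty)$. Replacing $g$ by $h$ changes the $Q_n$-mean of the latter by at most $\alpha\Vert e^f-1\Vert_\infty\Vert h-g\Vert_{L^1}m(Q_n)$, and likewise for $Q$. This is uniformly small when $g$ is close to $h$ in $L^1$.
\end{proof}

The next lemma is the only exponential estimate we need.

\begin{lemma}\label{exponential}
For every test function $f$ and every $\eta>0$, \ $\sup_{t>0}\E^P\big[e^{t\Psi_{f,\eta}(R_t)}\big]<\infty$.
\end{lemma}

\begin{proof}
By periodicity,
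\[
t\Lambda_f(R_t)=\int_0^tf(\theta_s\omega_t)\,dN_s-\int_0^t\big(e^{f(\theta_s\omega_t)}-1\big)\lambda(Z_s(\omega_t))\,ds .
\]
Let $q=\Vert f\Vert_\infty$, and take any $M$ such that $f$ depends only on $[-M,0)$. Put $\varphi_s=q$ for $s\le M$ and $\varphi_s=f(\theta_s\omega)$ for $s>M$, and let
\[
Y_t:=\int_0^t\varphi_s\,dN_s-\int_0^t(e^{\varphi_s}-1)\lambda(Z_s(\omega))\,ds .
\]
By \eqref{supermart}, $\E^Pe^{Y_t}\le1$. On $(0,t]$ we have $f(\theta_s\omega_t)\le\varphi_s$, with equality for $s>M$. Since $\omega$ has empty past, we also have $Z_s(\omega)\le Z_s(\omega_t)$ there. Consequently
\begin{align*}
t\Lambda_f(R_t)-Y_t\le{}& e^q\int_0^{M\wedge t}\big[\lambda(Z_s(\omega))+\lambda(Z_s(\omega_t))\big]ds\\
&+\alpha e^q\int_{M\wedge t}^t\big[Z_s(\omega_t)-Z_s(\omega)\big]ds .
\end{align*}
Because $\int_0^tZ_s(\omega_t)\,ds=\hn N_t$, the first integral is at most $2K_\epsilon M+2\epsilon\hn N_t$, by \eqref{sublinear}. The second vanishes if $t\le M$. Otherwise it equals
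\[
\sum_{\tau\in\omega\cap(0,t]}\ \sum_{k\ge1}\int_M^th(s+kt-\tau)\,ds\le\bar h(M)N_t ,
\]
since for each $\tau$ the arguments of $h$ run over disjoint subintervals of $(M,\infty)$. Choose $M$ large and $\epsilon$ small, so that $e^q(2\epsilon\hn+\alpha\bar h(M))\le\eta$. As $N_t=t\,m(R_t)$, we obtain $t\Psi_{f,\eta}(R_t)\le Y_t+2e^qK_\epsilon M$.
\end{proof}

For integers $j\ge1$, let $\chi_j$ be the indicator of $\{N[-1/j,0)\ge1\}$. Then $\widehat Q(\chi_j)$ is the intensity of the points that have a predecessor within distance $1/j$. Let $\mathcal K$ be the countable family consisting of $\Psi_{1,1/2}$ and the $\Psi_{q\chi_j,1}$ with $q,j\in\mathbb N$.

\begin{lemma}\label{compact}
Let $a\in\R$ and $Q_n\in\MS$. If $\limsup_n\Psi(Q_n)\le a$ for every $\Psi\in\mathcal K$, then a subsequence of $(Q_n)$ converges in $\MS$.
\end{lemma}

\begin{proof}
By \eqref{sublinear}, $\Psi_{1,1/2}\ge m/2-(e-1)(K_\epsilon+\epsilon\hn m)$. Taking $\epsilon$ small shows that $b:=\sup_nm(Q_n)<\infty$. Put $\gamma_j:=\limsup_n\widehat Q_n(\chi_j)$. Since $\E^{Q_n}\chi_j\le b/j$, the hypothesis on $\Psi_{q\chi_j,1}$ and \eqref{sublinear} give
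\[
q\gamma_j\le a+b+e^q\big(K_\epsilon/j+\epsilon\hn\big)b .
\]
Letting $j\to\infty$, then $\epsilon\to0$, then $q\to\infty$, we find that $\gamma_j\to0$.

By (F4), along a subsequence $Q_n$ converges weakly on $\overline\Omega$ to a stationary law $Q$ with intensity at most $b$. It remains to check that $Q$ is simple and that the means converge.

Let $O_j\subset\overline\Omega$ be the open set of configurations having two points in $(0,1)$, counted with multiplicity, at distance less than $1/j$. Then $Q_n(O_j)\le\widehat Q_n(\chi_j)$, so $Q(O_j)\le\gamma_j\to0$. By stationarity $Q(\Omega)=1$, and the weak convergence therefore holds on $\Omega$.

At most $j$ points in $(0,1]$ can fail to have a predecessor within distance $1/j$. Hence
\[
0\le m(Q_n)-\E^{Q_n}[N_1\wedge j]\le\widehat Q_n(\chi_j).
\]
A stationary law has no fixed atoms, so $\E^{Q_n}[N_1\wedge j]\to\E^Q[N_1\wedge j]$. Letting $n\to\infty$ and then $j\to\infty$ gives $m(Q_n)\to m(Q)$.
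\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{LDP}]
By Lemma \ref{variational}, the set $\{H\le a\}$ is closed, and every $\Psi\in\mathcal K$ is at most $a$ on it. By Lemma \ref{compact}, it is compact.

Let $C$ be closed and let $a<\inf_CH$. By Lemma \ref{variational}, the sets $\{\Psi_{f,\eta}>a\}$ with $f\in\mathcal T_c$ and $\eta>0$ are open and cover $C$. Since $\MS$ is separable and metrizable, countably many of them cover $C$. List the corresponding functionals, together with those in $\mathcal K$, as $\Psi_1,\Psi_2,\dots$ We claim that
\[
C\subset\bigcup_{i\le n}\{\Psi_i>a\}\qquad\text{for some }n .
\]
If not, there are $Q_n\in C$ with $\Psi_i(Q_n)\le a$ for all $i\le n$. By Lemma \ref{compact} they have a limit point $Q\in C$. Every continuous $\Psi_i$ then satisfies $\Psi_i(Q)\le a$, which contradicts the choice of the countable cover.

By the claim and Chebyshev's inequality,
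\[
P(R_t\in C)\le e^{-at}\sum_{i\le n}\E^P\big[e^{t\Psi_i(R_t)}\big].
\]
The sum is bounded in $t$ by Lemma \ref{exponential}. Letting $a\uparrow\inf_CH$ gives the upper bound.
\end{proof}

\section{Proof of the Central Limit Theorem}\label{clt}

We quote two general results. A sequence of random variables is \emph{associated} if any two square-integrable, coordinatewise nondecreasing functions of finitely many of its terms have nonnegative covariance.

\begin{theorem}[Harris--FKG inequality {\cite[Theorem 20.4]{LP}}]\label{harris}
If $F_1$ and $F_2$ are square-integrable functions of a Poisson process that do not decrease when points are added, then $\Cov(F_1,F_2)\ge0$.
\end{theorem}

\begin{theorem}[Newman and Wright \cite{NW}]\label{newman}
Let $(X_j)$ be strictly stationary, square-integrable and associated, with $0<\sigma^2:=\Var X_1+2\sum_{j\ge2}\Cov(X_1,X_j)<\infty$. Let $S(\cdot)$ be the linear interpolation of the centered partial sums. Then $S(n\,\cdot)/\sqrt n$ converges weakly to $\sigma B$ in $C[0,1]$.
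\end{theorem}

\begin{proof}[Proof of Theorem \ref{CLT}]
We use the construction of \cite{BM}. Let $\Pi$ be a unit Poisson process on $\R\times(0,\infty)$. Starting from $N^0=\emptyset$, define
\[
Z^n_s:=Z_s(N^n),\qquad N^{n+1}:=\{s:\ (s,z)\in\Pi\text{ for some }z<\lambda(Z^n_s)\}.
\]
Then $N^{n+1}$ is stationary and has intensity $\lambda(Z^n_s)$ for the filtration of $\Pi$. The mean intensities satisfy $\mu_{n+1}\le\lambda(0)+\rho\mu_n$, so they are bounded. By induction, $N^n$ increases both with $n$ and with $\Pi$. By monotone convergence, the union $N$ of the $N^n$ consists of the points with $z<\lambda(Z_s(N))$. So $N$ is the stationary Hawkes process, it is an increasing function of $\Pi$, and $\mu_n\uparrow\mu\ge\lambda(0)>0$.

Fix $t$, and write $\sd$ for standard deviation. Suppose that $s_n:=\sd(N^n_t)$ is finite, as it is for $n=0$. Set
\[
U:=\int_0^t\lambda(Z^n_s)\,ds,\qquad
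V:=\alpha\int_0^tZ^n_s\,ds=\alpha\int_0^\infty h(r)\,N^n(-r,t-r]\,dr .
\]
By Minkowski's inequality and stationarity, $\sd(V)\le\rho s_n$. Also $U\in L^2$, since $0\le U\le\lambda(0)t+V$. Both functions $z\mapsto\alpha z\pm\lambda(z)$ are nondecreasing, so $V\pm U$ are increasing functions of $\Pi$. (Extend these functions to $z=\infty$ by their limits. Infinite values of $V\pm U$ have probability zero and are handled by truncation.) By Theorem \ref{harris},
\[
\Var V-\Var U=\Cov(V-U,V+U)\ge0 .
\]
The compensated count $N^{n+1}_t-U$ has variance $\mu_{n+1}t\le\mu t$. Therefore
\[
s_{n+1}\le\sqrt{\mu t}+\sd(U)\le\sqrt{\mu t}+\rho s_n .
\]
By induction, and monotone convergence of the first two moments,
\begin{equation}\label{variance}
\Var N_t\le\frac{\mu t}{(1-\rho)^2}.
\end{equation}

Thus the $X_j$ are square-integrable, and they are associated by Theorem \ref{harris}. Their covariances being nonnegative, $\Var(N_n)/n$ increases to $\sigma^2$. So \eqref{variance} gives $\sigma^2\le\mu/(1-\rho)^2$. For the lower bound, split $(0,1]$ into $k$ equal intervals. Their counts are nonnegatively correlated and integer-valued, so
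\[
\sigma^2\ge\Var X_1\ge k\Var N_{1/k}\ge k\Big(\frac\mu k-\frac{\mu^2}{k^2}\Big)\longrightarrow\mu .
\]

Theorem \ref{newman} now applies. Let $n=\lceil t\rceil$. On $[0,n]$, the process $N_s-\mu s$ differs from $S(s)$ by at most $\max_{j\le n}X_j$. This is $o(\sqrt n)$ in probability, because $\E X_1^2<\infty$ implies $n\,\mathbb P(X_1>\epsilon\sqrt n)\to0$. Since $t/n\to1$ and $B$ is continuous, the theorem follows.
\end{proof}

\section{Concluding Remarks}

The lower bound in Theorem \ref{LDP} does not use sublinearity, so it also holds for Lipschitz rates of linear growth. The upper bound needs \eqref{sublinear} with arbitrarily small $\epsilon$, and we make no claim about it for such rates. The proof of Theorem \ref{CLT} depends on $h\ge0$ and on the monotonicity of $\lambda(\cdot)$; for models with inhibition, see \cite{CW1}. The bound $\sigma^2\le\mu/(1-\rho)^2$ is attained by the linear process \cite{Bacry}.

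\end{document}
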